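\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RCA}{\mathsf{RCA}_{0}}
\newcommand{\RCAo}{\mathsf{RCA}_{0}^{\omega}}
\newcommand{\ACA}{\mathsf{ACA}_{0}}
\newcommand{\CA}{\textup{-}\mathsf{CA}_{0}}
\newcommand{\BOOT}{\mathsf{BOOT}}
\newcommand{\MCT}{\mathsf{MCT}}
\newcommand{\BW}{\mathsf{BW}}
\newcommand{\CAU}{\mathsf{CAU}}
\newcommand{\QFAC}{\mathsf{QF}\textup{-}\mathsf{AC}}
\newcommand{\ECF}{\mathsf{ECF}}
\newcommand{\net}{\mathsf{net}}
\newcommand{\md}{\mathsf{mod}}
\newcommand{\lex}{\mathsf{lex}}

\begin{document}
\title{Nets and the bootstrap axiom: a direct proof}
\author{Claude}
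\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanders' Plato hierarchy is built around the equivalence, over Kohlenbach's
base theory, between the monotone convergence theorem for nets and the
comprehension axiom $\BOOT$. The known proof has two cases, depending on
whether a discontinuous functional exists, and one of these relies on
Grilliot's trick and on second-order Reverse Mathematics. We give a proof
in two paragraphs that has no case distinction and quotes no other theorem.
The idea is to use a net of finite sets and to order the indices by their
values. As a by-product, the equivalence holds for nets in the unit interval
without extra induction or choice, and for index sets of any pure type
without Kleene's quantifiers.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Sequences, nets, and the Plato hierarchy}
The limit of an increasing sequence can contain information that none of its
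terms provides. Specker made this precise in \cite{specker}, and in Reverse
Mathematics (RM for short) his example becomes the equivalence between the
monotone convergence theorem and arithmetical comprehension
(\cite[III.2.2]{simpson}). What happens when sequences are replaced by the
\emph{nets} of Moore and Smith (\cite{moore})?

\smallskip

Sanders answers this question in \cite[Theorem 3.7]{plato}. Let
$\MCT_{\net}^{C}$ be the monotone convergence theorem for nets in Cantor
space indexed by subsets of Baire space, and let $\BOOT$ be comprehension for
formulas $(\exists f\in\N^{\N})(Y(f,n)=0)$ with a third-order parameter $Y$.
His theorem is that
\begin{equation}\label{main}
\RCAo\vdash \MCT_{\net}^{C}\leftrightarrow\BOOT .
\end{equation}
This is the central equivalence of his \emph{Plato hierarchy}. It reduces to
the second-order equivalence under the $\ECF$-translation, and it explains why
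convergence theorems for nets turn $\Pi_{k}^{1}$-comprehension into
$\Pi_{k+1}^{1}$-comprehension. Our aim is a simpler proof of \eqref{main},
with the same definitions and the same base theory.

\subsection{Earlier proofs}\label{earlier}
First of all, the proof in \cite{plato} uses a net whose indices are finite
sequences of functions, with $w$ below $v$ if each entry of $w$ occurs in $v$.
This ordering involves equality on Baire space, and it only exists in the
presence of Kleene's quantifier $(\exists^{2})$. Since $\RCAo$ does not prove
$(\exists^{2})$, a second argument is needed for the case
$\neg(\exists^{2})$. That argument has three ingredients:
\begin{enumerate}
\item[(i)] Kohlenbach's theorem, based on Grilliot's trick, that all
functionals on Baire space are then continuous (\cite[\S3]{kohlenbach});
\item[(ii)] a reduction of both principles, for continuous data, to
second-order statements;
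\item[(iii)] the second-order equivalence from \cite[III.2.2]{simpson}.
\end{enumerate}

Secondly, the proof via `Specker nets' in \cite[Theorem 3.19]{plato} and
\cite[\S3.1]{lifting} also depends on $(\exists^{2})$, and uses countable
choice or additional comprehension as well.

\smallskip

Thirdly, the shortest treatment known to us is \cite[\S2.1.2]{between}. It
establishes a reduction between computational problems rather than a
derivation in $\RCAo$. Its net is the one from \cite{plato}, so that one
still needs the case distinction and (i)--(iii) to arrive at \eqref{main}.

\subsection{Overview of the results}
We make two changes to Sanders' net: we truncate its values to \emph{finite}
sets, and we compare indices by comparing these \emph{values}. The ordering
is then quantifier-free. Consequently, $(\exists^{2})$, the case distinction,
and all of (i)--(iii) disappear. The resulting proof of \eqref{main} is in
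Section~\ref{cantor}.

\smallskip

The same net also yields the following companions of \eqref{main} in $\RCAo$.
\begin{enumerate}
\item[(a)] The equivalence for nets in $[0,1]$ (Section~\ref{interval}). The
reversal uses full induction in \cite[Corollary 3.9]{plato} and countable
choice in \cite[Theorem 3.19]{plato}.
\item[(b)] The equivalences for moduli of convergence from
\cite[\S3.2.2]{plato}, now without case distinction (Section~\ref{moduli}).
\item[(c)] The equivalence for index sets of higher type
(Section~\ref{higher}). The first instance is proved in
\cite[Corollary 3.29]{plato} assuming $(\exists^{3})$.
\end{enumerate}
The theorems on closed sets and continuity axioms in \cite[\S4--5]{plato} are
separate results, which we do not revisit.

\smallskip

As to provenance, the use of finite sequences of potential witnesses is due
to Sanders, and index sets of finite sets under inclusion are Tukey's
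\emph{phalanxes} (\cite{tukey}). Truncation is the usual stage-by-stage
approximation from computability theory. Our derivation of convergence from
$\BOOT$ is a form of the classical interval-halving argument, also used in
\cite{plato, between}. What is new, to our knowledge, is the quantifier-free
ordering in \eqref{net} and its use to eliminate Kleene's quantifiers.

\section{Preliminaries}
\subsection{Reverse Mathematics}
We work in Kohlenbach's $\RCAo$ from \cite{kohlenbach}. Its language has all
finite types, where $0$ is the type of $\N$ and $k+1$ is the type
$k\rightarrow 0$; the types $0,1,2,\dots$ are called \emph{pure}. Besides basic
arithmetic, it provides $\lambda$-abstraction, primitive recursion on numbers,
extensionality, quantifier-free induction, and $\QFAC^{1,0}$. Here
$\QFAC^{\sigma,\tau}$ is the schema
\[
(\forall x^{\sigma})(\exists y^{\tau})A(x,y)\rightarrow
(\exists \Phi^{\sigma\rightarrow\tau})(\forall x^{\sigma})A(x,\Phi(x))
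\]
for quantifier-free $A$. By primitive recursion, bounded searches are given by
terms, and so are the characteristic functionals of formulas with only bounded
number quantifiers. We treat such formulas as quantifier-free. Parameters of
any type are allowed.

\smallskip

Sets and relations are given by characteristic functionals. Rationals, binary
strings, and finite subsets of $\N$ are coded by numbers. A real is a sequence
of rationals with $|a_{n}-a_{m}|<2^{-n}$ for $m\geq n$, and `$<$' on the reals
is $\Sigma_{1}^{0}$. We write $C$ for $2^{\N}$ and $\overline{f}n$ for the
string of the first $n$ values of $f$.

\begin{nota}[Finite sequences]\label{seq}
Fix a pairing function $\langle\cdot,\cdot\rangle$ on $\N$. For
$w\in\N^{\N}$, put
\[
|w|:=w(\langle 0,0\rangle)\quad\text{and}\quad
w_{i}:=\lambda z.\,w(\langle i+1,z\rangle).
\]
We regard $w$ as the finite sequence with entries $w_{i}$ for $i<|w|$. Given
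$m^{0}$ and $s^{0\rightarrow 1}$, a definition by cases provides $w$ with
$|w|=m$ and $w_{i}=s(i)$ for all $i$. In particular, we can form the
concatenation $w*v$, and the sequence $g^{[m]}$ consisting of $m$ copies of
$g$.
\end{nota}

\subsection{The bootstrap axiom}
The following axiom is from \cite{plato}; it is a version of Feferman's
projection principle (see \cite[Remark 3.3]{plato}).
\begin{defi}[$\BOOT$]
For every $Y^{2}$ there is $X\subseteq\N$ with
\[
(\forall n\in\N)\big[n\in X\leftrightarrow
(\exists f\in\N^{\N})(Y(f,n)=0)\big].
\]
\end{defi}
Thus, $\BOOT$ is comprehension for $(\exists f^{1})A(f,n)$ with
quantifier-free $A$. Both here and in $\QFAC^{0,1}$ one may allow a
$\Sigma_{1}^{0}$-matrix, because $(\exists f^{1},m^{0})B(f,m)$ is equivalent to
$(\exists w^{1})B(w_{0},|w|)$.

\subsection{Nets}
\begin{defi}[Nets]
A non-empty set $D\subseteq\N^{\N}$ is \emph{directed} by a reflexive and
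transitive relation $\preceq$ if any two elements have an upper bound in $D$.
A \emph{net} is a functional $d\mapsto x_{d}$ on $D$. It \emph{converges} to
$x$ if for each basic neighbourhood $U$ of $x$ there is $d\in D$ with
$x_{e}\in U$ for all $e\succeq d$. It is \emph{increasing} if $d\preceq e$
implies $x_{d}\leq x_{e}$.
\end{defi}
As in \cite{plato}, the relation $\preceq$ need not be antisymmetric, and $C$
carries the lexicographic ordering: $f\leq_{\lex}g$ means that $f=g$, or that
$f(n)<g(n)$ at the first $n$ where they differ. Strings of equal length are
ordered likewise, and $f\leq_{\lex}g$ implies
$\overline{f}n\leq_{\lex}\overline{g}n$.

\begin{defi}[Sub-nets and cluster points]
A \emph{sub-net} of $x_{d}$ is a net $b\mapsto x_{\phi(b)}$ on a directed set
$B$, where $\phi:B\rightarrow D$ and for each $d\in D$ we have
$\phi(b)\succeq d$ for all sufficiently large $b$. We call $x$ a
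\emph{cluster point} of $x_{d}$ if for each basic neighbourhood $U$ of $x$ and
each $d\in D$, there is $e\succeq d$ with $x_{e}\in U$.
\end{defi}
By directedness, a limit of a net, or of one of its sub-nets, is a cluster
point.

\begin{defi}[Convergence theorems]
Let $K$ be $C$ or $[0,1]$. Then $\MCT_{\net}^{K}$ states that all increasing
nets in $K$ converge, and $\BW_{\net}^{K}$ states that all nets in $K$ have a
convergent sub-net.
\end{defi}

\section{Main results: convergence of nets}
\subsection{Nets in Cantor space}\label{cantor}
We prove \eqref{main} from the definitions.

\begin{thm}\label{thmC}
Over $\RCAo$, the principles $\MCT_{\net}^{C}$ and $\BOOT$ are equivalent.
\end{thm}
\begin{proof}
Assume $\MCT_{\net}^{C}$ and fix $Y^{2}$. For $w,v\in\N^{\N}$, define
\begin{equation}\label{net}
F_{w}:=\{n<|w| : (\exists i<|w|)(Y(w_{i},n)=0)\},
\qquad w\preceq v \;:\leftrightarrow\; F_{w}\subseteq F_{v}.
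\end{equation}
All quantifiers are bounded, so the relation $\preceq$ exists. It is reflexive
and transitive, and $w*v$ is an upper bound of $w$ and $v$. The characteristic
functions of the sets $F_{w}$ therefore form a net in $C$, which is increasing
as inclusion implies $\leq_{\lex}$. Its limit $x$ is a cluster point, whence
\begin{equation}\label{cluster}
(\forall n^{0},w^{1})(\exists v\succeq w)\big[n\in F_{v}\leftrightarrow x(n)=1\big].
\end{equation}
If $x(n)=1$, then \eqref{cluster} provides $v$ with $n\in F_{v}$, and so
$Y(v_{i},n)=0$ for some $i$. If $Y(g,n)=0$, then $n\in F_{v}$ for all
$v\succeq g^{[n+1]}$, and \eqref{cluster} yields $x(n)=1$. Hence $x$ is the
characteristic function of the set required by $\BOOT$.

\smallskip

Now assume $\BOOT$ and let $x_{d}:D\rightarrow C$ be increasing. Form the set
of strings
\[
T:=\{\sigma : (\exists d\in D)(\overline{x_{d}}|\sigma|=\sigma)\}.
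\]
Since $D\neq\emptyset$, a bounded search finds the lexicographically greatest
$\tau_{n}\in T$ of length $n$. If $\overline{x_{d}}n=\tau_{n}$ and
$e\succeq d$, then $\overline{x_{e}}n$ is at least $\tau_{n}$ by monotonicity,
and at most $\tau_{n}$ by maximality. Thus
\begin{equation}\label{stable}
(\forall n^{0})(\exists d\in D)(\forall e\succeq d)(\overline{x_{e}}n=\tau_{n}).
\end{equation}
By \eqref{stable} and directedness, any two of the $\tau_{n}$ are initial
segments of a single $x_{e}$. Hence $x:=\lambda k.\tau_{k+1}(k)$ satisfies
$\overline{x}n=\tau_{n}$ for all $n$, and \eqref{stable} says that the net
converges to $x$.
\end{proof}

\begin{rem}[The two changes]
Neither change to Sanders' net would suffice alone. With the original
ordering, comparing $f^{[1]}$ with $(00\dots)^{[1]}$ decides whether
$f=00\dots$, which yields $(\exists^{2})$. If we order by values but omit the
bound `$n<|w|$' in \eqref{net}, the same comparison decides the same question
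when $Y(f,n)=0$ expresses $f(n)\neq 0$.
\end{rem}

For completeness, we recall how the consequences mentioned in the introduction
follow; the argument is that of \cite[Theorem 3.2]{plato}. The system
$\Pi_{k}^{1}\CA^{\omega}$ is $\RCAo$ with a functional that decides
$\Sigma_{k}^{1}$-formulas, namely $\exists^{2}$ for $k=0$. The
$\ECF$-translation replaces higher-type functionals by associates, i.e.\ codes
for continuous functionals. It does not affect second-order sentences, and
$\RCAo\vdash A$ implies $\RCA\vdash[A]_{\ECF}$, up to the identification of
sets with characteristic functions (see \cite[Prop.\ 3.1]{kohlenbach}).

\begin{cor}
For each $k\geq 0$, $\Pi_{k+1}^{1}\CA$ is provable in
$\Pi_{k}^{1}\CA^{\omega}+\MCT_{\net}^{C}$. Over $\RCA$, the sentence
$[\MCT_{\net}^{C}]_{\ECF}$ is equivalent to $\ACA$.
\end{cor}
\begin{proof}
By Theorem~\ref{thmC}, we may replace $\MCT_{\net}^{C}$ by $\BOOT$. A
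$\Sigma_{k+1}^{1}$-formula has the form $(\exists f^{1})\psi(f,n)$ with
$\psi\in\Pi_{k}^{1}$, and $\Pi_{k}^{1}\CA^{\omega}$ provides a functional
deciding $\psi$. This proves the first claim. For the second, $\BOOT$ applied
to $(\exists f^{1})A(f(0),n)$ yields $\Sigma_{1}^{0}$-comprehension, i.e.\
$\ACA$, and this implication is preserved by $\ECF$. Conversely, if $Y$ is
given by an associate, then $(\exists f^{1})(Y(f,n)=0)$ says that some finite
sequence secures the value $0$. This is a $\Sigma_{1}^{0}$-formula, to which
$\ACA$ applies.
\end{proof}

\subsection{The unit interval and the Bolzano--Weierstrass theorem}\label{interval}
The extra induction in \cite[Corollary 3.9]{plato} deals with reals that have
two binary expansions. We avoid such reals by the standard device of working
in base four. For finite $s\subset\N$, put
\[\textstyle
c(s):=\sum_{k\in s}4^{-k-1}\in\Q\cap[0,1].
\]
If $k$ is the least number on which $s$ and $t$ disagree, the later terms
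contribute less than $\frac13 4^{-k-1}$ to the difference, so that
$|c(s)-c(t)|>\frac23 4^{-k-1}$. In particular,
\begin{equation}\label{gap}
|c(s)-c(t)|<2\cdot 4^{-n-2}\rightarrow (n\in s\leftrightarrow n\in t).
\end{equation}

\begin{thm}\label{thmI}
Over $\RCAo$, the principles $\MCT_{\net}^{[0,1]}$ and $\BOOT$ are equivalent,
and each of $\BW_{\net}^{C}$ and $\BW_{\net}^{[0,1]}$ implies $\BOOT$.
\end{thm}
\begin{proof}
Fix $Y^{2}$ and consider \eqref{net}. By the proof of Theorem~\ref{thmC}, any
$x\in C$ satisfying \eqref{cluster} is as required by $\BOOT$. The principle
$\BW_{\net}^{C}$ provides such an $x$, namely the limit of a sub-net. Each of
$\MCT_{\net}^{[0,1]}$ and $\BW_{\net}^{[0,1]}$ provides a cluster point $z$ of
the increasing net $w\mapsto c(F_{w})$. For each $n$, there is then a finite
set $s$ with $|c(s)-z|<4^{-n-2}$. This is a $\Sigma_{1}^{0}$-condition, so
$\QFAC^{0,0}$, which is available in $\RCAo$, gives a sequence of such sets
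$s_{n}$. Define $x\in C$ by $x(n)=1\leftrightarrow n\in s_{n}$. Given $n$ and
$w$, take $v\succeq w$ with $|c(F_{v})-z|<4^{-n-2}$. Now \eqref{gap}, applied
to $F_{v}$ and $s_{n}$, yields \eqref{cluster}.

\smallskip

Conversely, assume $\BOOT$ and let $x_{d}:D\rightarrow[0,1]$ be increasing.
Form the set $A:=\{q\in\Q:(\exists d\in D)(q<x_{d})\}$. Since $-2^{-n}\in A$
and $1\notin A$, a bounded search finds the greatest integer multiple $a_{n}$
of $2^{-n}$ in $A$. There is $d\in D$ with $a_{n}<x_{d}$, and for any such $d$
we have
\begin{equation}\label{squeeze}
(\forall e\succeq d)(a_{n}<x_{e}\leq a_{n}+2^{-n}).
\end{equation}
For $m\geq n$, directedness provides a single $e$ satisfying these
inequalities for both $n$ and $m$, whence $|a_{n}-a_{m}|<2^{-n}$. Thus
$(a_{n})_{n\in\N}$ is a real $x$ with $|x-a_{n}|\leq 2^{-n}$, and the net
converges to $x$ by \eqref{squeeze}.
\end{proof}

\subsection{Moduli of convergence}\label{moduli}
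As in the proof of \cite[Theorem 3.13]{plato}, moduli are functionals
$\Phi:\N\rightarrow D$. We call $\Phi$ a \emph{Cauchy modulus} if
$|x_{e}-x_{e'}|<2^{-k}$ whenever $e,e'\succeq\Phi(k)$, and a \emph{modulus of
convergence} to $x$ if $|x_{e}-x|<2^{-k}$ whenever $e\succeq\Phi(k)$.

\begin{defi}
The principle $\CAU_{\md}$ states that all increasing nets in $[0,1]$ have a
Cauchy modulus, and $\MCT_{\md}^{[0,1]}$ states that they converge with a
modulus.
\end{defi}

\begin{thm}\label{thmM}
Over $\RCAo$, each of $\CAU_{\md}$ and $\MCT_{\md}^{[0,1]}$ is equivalent to
$\BOOT+\QFAC^{0,1}$.
\end{thm}
\begin{proof}
Assume $\BOOT+\QFAC^{0,1}$ and let $x_{d}$, $a_{n}$, and $x$ be as in the
second part of the previous proof. Choose $\Psi(n)\in D$ with
$a_{n}<x_{\Psi(n)}$ for all $n$. By \eqref{squeeze}, $\lambda k.\Psi(k+2)$ is a
modulus of convergence to $x$, which proves $\MCT_{\md}^{[0,1]}$. The latter
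implies $\CAU_{\md}$ by the triangle inequality.

\smallskip

Finally, fix $Y^{2}$ and let $\Phi$ be a Cauchy modulus for
$w\mapsto c(F_{w})$. Suppose $Y(g,n)=0$, and put $w:=\Phi(2n+2)$ and
$v:=w*g^{[n+1]}$. Then $v\succeq w$ and $n\in F_{v}$. Since
$c(F_{v})-c(F_{w})<4^{-n-1}$, we must have $n\in F_{w}$. Hence
\[
(\exists f^{1})(Y(f,n)=0)\leftrightarrow n\in F_{\Phi(2n+2)},
\]
which gives $\BOOT$. If the left-hand side holds for all $n$, a bounded search
through the entries of $\Phi(2n+2)$ finds a witness for each $n$. This gives
$\QFAC^{0,1}$.
\end{proof}

\subsection{Index sets of higher type}\label{higher}
The above proofs never test two indices for equality, and they make no appeal
to continuity. For this reason they apply to larger index sets as well.

\begin{thm}\label{thmH}
Fix a pure type $\rho\geq 1$. Theorems~\ref{thmC}, \ref{thmI}, and \ref{thmM}
remain valid over $\RCAo$ when index sets consist of objects of type $\rho$,
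the variable $f$ in $\BOOT$ has type $\rho$, and $\QFAC^{0,1}$ is replaced by
$\QFAC^{0,\rho}$.
\end{thm}
\begin{proof}
The only property of Baire space that we have used is the coding in
Notation~\ref{seq}. Let $\rho=k+1$ with $k\geq 1$. For $i^{0}$ and $z^{k}$,
put $\langle i,z\rangle:=\lambda y.\langle i,z(y)\rangle$. This object has type
$k$, and the projections of the pairing function on $\N$ recover $i$ and $z$
from it. The formulas in Notation~\ref{seq} now apply to $w^{\rho}$, where the
second $0$ in $\langle 0,0\rangle$ is read as the zero functional of type $k$.
They have the stated properties by extensionality, and the rest of each proof
is unchanged.
\end{proof}

\begin{rem}[The $\ECF$-translation at higher types]
For $\rho=2$, Theorem~\ref{thmH} contains the equivalence
$\MCT_{\net}^{1}\leftrightarrow\BOOT^{1}$ of \cite[Corollary 3.29]{plato}.
Sanders observes there that $(\exists^{3})$ appears to be required. Since
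$\ECF$ turns this axiom into a contradiction, he goes on to consider a
modified translation. By Theorem~\ref{thmH}, the axiom is not required, and
$\ECF$ itself yields
$\RCA\vdash[\MCT_{\net}^{1}]_{\ECF}\leftrightarrow[\BOOT^{1}]_{\ECF}$.
\end{rem}

\end{document}
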